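\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\OO}{\mathscr O}
\newcommand{\CC}{\mathscr C}
\newcommand{\hp}{\mathrm{h_{pol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Polynomial entropy of surface flows]
{Smooth flows on surfaces have polynomial entropy at most two}
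\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the flow of every $C^\infty$ vector field on a compact surface has
polynomial entropy at most $2$. Nothing is assumed about the zeros of the field or
about recurrence. The bound is attained by the pendulum, and it fails in every
finite differentiability class. It remains true for toral extensions of
area-preserving flows. It follows that a Hamiltonian flow with two degrees of
freedom has polynomial entropy at most $2$ on any compact regular energy level
that carries a locally free circle symmetry or a Bott integral, with no condition
of dynamical coherence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hamiltonian system with two degrees of freedom and a circle symmetry reduces, on
each regular energy level, to a flow on a surface. The same reduction is available
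near each level of a first integral of Bott type. Topological entropy says nothing
about such systems. It vanishes for all continuous flows on compact surfaces (Young
\cite{You}) and for all Bott systems (Paternain \cite{Pat}). The \emph{polynomial
entropy} $\hp$ was introduced by Marco \cite{Mar09,Mar13} to take its place. It is
the exponent of growth, with $T$, of the number of orbit segments of duration $T$
that can be told apart at a fixed precision.

Marco proved that $\hp\in\{0,1,2\}$ for Morse Hamiltonians on surfaces, the
pendulum having $\hp=2$. Gradient systems on surfaces were treated in \cite{Mar09}
and by Kati\'c and Peri\'c \cite{KP}, and Labrousse \cite{Lab} showed that
$\hp\le1$ for nonvanishing vector fields on the torus. Labrousse and Marco
\cite{LM} obtained the values $0,1,2$ for Bott systems that are \emph{dynamically
coherent}, meaning that their critical circles are elliptic or hyperbolic periodic
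orbits. Kanigowski \cite{Kan} computed the measure-theoretic counterpart of $\hp$
for typical Arnol'd and Kochergin flows.

In all these works the singularities are absent or have a prescribed local form.
The topology of the surface alone gives no bound. Indeed, Hauseux and Le Roux
\cite{HL} constructed flows on the sphere, smooth outside one fixed point, whose
polynomial entropy is any given number $\ge2$. Nor is there a bound for smooth
diffeomorphisms of surfaces, even among Morse--Smale ones \cite{CdP}. To our
knowledge, it was not known whether a smooth flow on a surface always has finite
polynomial entropy.

We show that smoothness alone forces the bound found in the nondegenerate examples:
\[
\hp(\phi)\le 2\quad\text{for every $C^\infty$ flow $\phi$ on a compact surface}
\]
(Theorem~\ref{thm:surface}). The zero set of the vector field is an arbitrary
closed set, and no invariant area is required. Since $\hp$ dominates the slow
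entropy of invariant measures at the polynomial scale \cite{KT}, the latter is at
most $2$ as well. The examples of \cite{HL} with $\hp>2$ are therefore not
conjugate to smooth flows on the sphere. The bound fails for $C^r$ vector fields,
for every finite $r$ (Proposition~\ref{prop:finite}).

We then prove the same bound for toral extensions of area-preserving flows
(Theorem~\ref{thm:skew}). This yields $\hp\le2$ in two degrees of freedom for
systems with a locally free circle symmetry, however degenerate the reduced system
may be, and for all Bott systems (Theorem~\ref{thm:ham}). Thus the upper bound of
\cite{LM} does not need dynamical coherence. We make no claim of integrality in
this generality, and we do not treat arbitrary smooth first integrals.

The proof uses no normal form. For each $T$ we construct a $1$-form that measures
time along the orbits and whose differential has mass $T^{1+o(1)}$. It is defined
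wherever the motion is visible within time $T$. Comparing transit times by Stokes'
formula is classical. Our mass estimate relies on Yomdin's method \cite{Yom,YC} of
replacing a smooth function by Taylor polynomials on small squares, and our count
of orbits by areas is in the spirit of Gromov \cite{Gro}. The new point is the
construction of the form. It lets us use Yomdin's method once rather than at every
unit of time, and so avoids the exponential loss that iteration would cause.

Section~2 recalls the definitions, and Section~3 constructs the form. Surface flows
are treated in Section~4 and Hamiltonian systems in Section~5.

\section{Polynomial entropy}

\subsection{Definition and properties}
Let $\phi=(\phi^t)$ be a continuous flow on a compact metric space $(M,d)$, and set
\[
d_T(z,z')=\max_{0\le t\le T}d(\phi^tz,\phi^tz').
\]
A set is \emph{$\eps$-separated} for a distance if its points are at mutual
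distances greater than $\eps$. Let $G_T(\eps)$ be the largest cardinality of a set
that is $\eps$-separated for $d_T$.

\begin{Def}
The \emph{polynomial entropy} of $\phi$ is
\[
\hp(\phi)=\sup_{\eps>0}\ \limsup_{T\to\infty}\frac{\log G_T(\eps)}{\log T}.
\]
\end{Def}

Coverings by balls, or the time-one map, give the same number. It is a topological
conjugacy invariant, and it does not increase on passing to a factor or to a
compact invariant subset. If $M$ is a finite union of compact invariant subsets,
$\hp$ is the maximum of its values on them. See \cite{Mar09,LM}.

\subsection{Conventions}\label{sec:conv}
Smooth means $C^\infty$. Let $X$ be a smooth vector field on a compact surface $S$,
tangent to the boundary if there is one, and let $\phi$ be its flow. To bound
$\hp(\phi)$ we may extend $X$ to a closed surface containing $S$, and then lift it
to the orientation cover. So we assume that $S$ is closed and oriented, and that
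$X\not\equiv0$. We fix an area form $\Omega$, which defines the divergence, and we
call $X$ \emph{conservative} if it preserves $\Omega$.

We embed $S$ in $\R^n$ and denote the inclusion by $u=(u_1,\dots,u_n)$. Distances
are Euclidean and tangent vectors are viewed in $\R^n$, so that $X=Xu$. The
\emph{chart at} $y\in S$ is a pair $x=(u_i,u_j)$ for which $|du_i\wedge du_j|$ is
maximal at $y$. By compactness these charts are defined on neighborhoods of uniform
size, and their inverses have uniformly bounded derivatives of each order.

\section{Time forms}

\subsection{Definitions and statement}
Fix $\ka\in(0,1)$ and an integer $q\ge1$. The parameter $T$ is large, and
\[
s=T^{1+\ka}.
\]
Constants, including those implied by $O(\cdot)$ and $\asymp$, never depend on $T$
or on the point under consideration.

\begin{Def}
A \emph{time form} on an open set $W\subset S$ is a smooth $1$-form $\vt$ with
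$\vt(X)=1$. Given a constant $C_0$, a point $y$ is \emph{forward slow} if
\[
|X^ku(\phi^ty)|\le C_0s^{-k}\qquad(1\le k\le q,\quad 0\le t\le T).
\]
It is \emph{backward slow} if the same holds for $-T\le t\le0$. We say \emph{slow}
for ``forward or backward slow'' in general, and for ``both forward and backward
slow'' when $X$ is conservative.
\end{Def}

The aim of this section is the following statement.

\begin{prop}\label{prop:form}
There is a constant $C_0$ such that, for every large $T$, one can find an open set
$W\subset S$ and a time form $\vt$ on $W$ with the following properties.
\begin{enumerate}
\item Every point of $S\setminus W$ is slow.
\item For each fixed smooth function $f$ on $S$,
\[
\int_W|d\vt|=O(T^{1+2\ka}),\qquad \int_W|\vt\wedge df|=O(T^{1+2\ka}).
\]
\item For each $T$, the forms $\vt$ and $d\vt$ are bounded on $W$.
\end{enumerate}
\end{prop}

Throughout the proof we write
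\[
Y=sX,\qquad D=\dv Y,\qquad \tau=T/s=T^{-\ka},\qquad \eta=T^{-2q-8},
\]
and we fix an integer $K$ with $\ka(K-q)\ge2q+6$. Note that $s\le T^2$. For a real
function $f$ we set
\[
\br f=\sqrt{f^2+\eta^2},\qquad Lf=\frac{df}{\br f}.
\]
The form $Lf$ is closed. It is a logarithmic differential, truncated at the level
$\eta$.

\subsection{Moderate functions}
A function on $S$ that depends on $T$ is \emph{moderate} if there is an $A$ such
that its $C^j$ norm is $O(T^A)$ for every $j$. The exponent $A$ must not depend on
$j$. All the functions $Y^ku_i$ and $Y^kD$ are moderate.

\begin{lem}\label{lem:mod}
Let $\delta>0$.
\begin{enumerate}
\item If $f$ and $g$ are moderate, then $\int_S|Lf\wedge Lg|=O(T^\delta)$.
\item Let $\Psi:S\to\R^p$ be moderate, let $B\subset\R^p$ be a fixed ball, and let
$\eps>0$. Then $\Psi(S)\cap B$ can be covered by $O(T^{2+\delta})$ balls of radius
$\eps/T$.
\end{enumerate}
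\end{lem}

\begin{proof}
Cover $S$ by $O(T^\delta)$ sets, each a square of side $T^{-\delta/2}$ in a chart.
On such a square, a moderate function differs from its Taylor polynomial of degree
$j$ by $O(T^{A-j\delta/2})$ in the $C^1$ norm. We may assume $A\ge0$, and we fix
$j$ so large that this error is at most $\eta^2T^{-A}$.

(1) Let $P$ and $Q$ be the Taylor polynomials of $f$ and $g$ on one square. Then
$\br f\asymp\br P$, $\br g\asymp\br Q$ and $df\wedge dg-dP\wedge dQ=O(\eta^2)$.
Hence $|Lf\wedge Lg|\le C(|LP\wedge LQ|+|\Omega|)$. By B\'ezout's theorem, a point
of $\R^2$ has at most $j^2$ nondegenerate preimages under $(P,Q)$. The area formula
bounds the integral of $|LP\wedge LQ|$ over the square by
\[
j^2\Big(\int_{|a|\le CT^A}\frac{da}{\sqrt{a^2+\eta^2}}\Big)^2=O(\log^2T).
\]
Summing over the squares gives $O(T^\delta\log^2T)$, and $\delta$ is arbitrary.

(2) The image of a square under the Taylor polynomial of $\Psi$ is a semialgebraic
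set of dimension at most $2$ and of bounded complexity. The part of such a set in a
fixed ball can be covered by $O(\varrho^{-2})$ balls of radius $\varrho$, with a
constant that depends only on the ball and on the complexity
\cite[Chapter~5]{YC}. Take $\varrho=\eps/(2T)$ and sum over the squares.
\end{proof}

\subsection{The dynamics near stationary points}
Consider the finite family of moderate functions
\[
\FF=\{Y^ku_1,\dots,Y^ku_n,\ Y^kD\ :\ 0\le k\le K\},
\]
and set
\[
\Lambda_f=\frac{Yf}{\br f},\qquad
\Lambda=\Big(\sum_{f\in\FF}\Lambda_f^2\Big)^{1/2}.
\]
Where $\Lambda>1$, some function of $\FF$ varies fast enough to serve as a clock.
The points where $\Lambda\le1$ are called \emph{stationary}. We show that they are
slow, except possibly near saddles. Here and below, ``is slow'' means slow for a
suitable constant $C_0$.

\begin{lem}\label{lem:stat}
If $\Lambda(y)\le1$ and $|Y(y)|\ge\eta$, then $y$ is slow.
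\end{lem}

\begin{proof}
We prove that $y$ is forward slow when $D(y)\le0$. Replacing $X$ by $-X$ then shows
that $y$ is backward slow when $D(y)\ge0$. In the conservative case $D=0$, so both
conclusions hold.

Set $\nu=|Y(y)|$. At $y$ we have $|Yf|\le\br f$, hence $\br{Yf}\le\sqrt2\,\br f$,
for every $f\in\FF$. Since $\nu\ge\eta$, this gives
\begin{equation}\label{eq:jets}
\nu=O(1),\qquad Y^ku(y)=O(\nu),\qquad Y^kD(y)=O(|D(y)|+1)\qquad(1\le k\le K).
\end{equation}
We work in the chart $x$ at $y$, and we follow the orbit $\gamma(t)=\phi^{st}y$ of
$Y$ for $0\le t\le\tau$. Jacobian matrices in the chart are denoted by a prime.

\step{1}{The Taylor curve is almost an orbit.}
Let $p(t)=\sum_{k=0}^K Y^kx(y)\,t^k/k!$. It has the same $K$-jet at $0$ as
$\gamma$. By \eqref{eq:jets}, all its derivatives of positive order are $O(\nu)$ on
$[0,\tau]$, and $|\dot p|\asymp\nu$ there. Let $1\le j\le K+1$. If the derivatives
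of a function $h$ of orders $1,\dots,j$ are $O(A)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
h(p(t))=\sum_{i<j}Y^ih(y)\frac{t^i}{i!}+O(A\nu\tau^j).
\end{equation}
The defect $e=\dot p-Y(p)$ vanishes to order $K$ at $0$, and its $K$-th derivative
is $O(s\nu)$. Therefore
\[
e=O(s\nu\tau^K),\qquad \dot e=O(s\nu\tau^{K-1}).
\]

\step{2}{The linearized equation has polynomial growth.}
Define a $2\times2$ matrix by
\[
M(t)=Y'(p(t))+\frac{\dot e\,\dot p^{\top}}{|\dot p|^2}=Y'(p(t))+O(s\tau^{K-1}).
\]
Then $M=O(s)$ and $\ddot p=M\dot p$. If $\varrho$ is the density of $\Omega$ in the
chart, then $\tr Y'=D-Y\log\varrho$, and $Y\log\varrho=O(1)$ along $p$. Applying
\eqref{eq:taylor} to $h=D$, with $j=K+1$ and $A=s$, and using \eqref{eq:jets}, we
find
\[
\tr M=D(y)\big(1+O(\tau)\big)+O(1)\le C.
\]
Let $w$ solve $\dot w=Mw$, and write $w=\alpha\dot p+w^\perp$ with $w^\perp$
orthogonal to $\dot p$. The Wronskian $\det(\dot p,w)$ has logarithmic derivative
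$\tr M$. Hence $|w^\perp(t_2)|\le C|w(t_1)|$ for $0\le t_1\le t_2\le\tau$.
Differentiating $w^\perp\cdot\dot p=0$ gives
\[
\dot\alpha\,|\dot p|^2=Mw^\perp\cdot\dot p+w^\perp\cdot M\dot p,
\]
so $\nu|\dot\alpha|\le Cs|w^\perp|$. As $s\tau=T$, we conclude that
\begin{equation}\label{eq:prop}
|w(t_2)|\le CT\,|w(t_1)|\qquad(0\le t_1\le t_2\le\tau).
\end{equation}

\step{3}{The orbit follows the Taylor curve.}
The difference $\Delta=\gamma-p$ vanishes at $0$ and satisfies
\[
\dot\Delta=M\Delta+O\big(s|\Delta|^2+s\tau^{K-1}|\Delta|+s\tau^K\big).
\]
Let $\Delta^*(t)=\max_{[0,t]}|\Delta|$. By \eqref{eq:prop} and Duhamel's formula,
\[
\Delta^*\le CT^2\big((\Delta^*)^2+\tau^{K-1}\Delta^*+\tau^K\big).
\]
We have $\tau^{K-1}\le T^{-8}$. As long as $\Delta^*\le T^{-3}$, the first two
terms on the right can be absorbed, and $\Delta^*\le CT^2\tau^K<T^{-3}$. By
continuity this holds on all of $[0,\tau]$.

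Finally let $1\le k\le q$. Apply \eqref{eq:taylor} to $h=Y^ku$, with $j=K+1-k$ and
$A=s^k$. With \eqref{eq:jets} we obtain
\[
|Y^ku(\gamma(t))|\le|Y^ku(p(t))|+Cs^k|\Delta(t)|
\le C+Cs^k\tau^{K+1-k}+Cs^kT^2\tau^K.
\]
By the choice of $K$ the right-hand side is $O(1)$. So $y$ is forward slow.
\end{proof}

Let us call \emph{$T$-saddle} a zero of $X$ with real eigenvalues $\lambda_+$ and
$-\lambda_-$, where $\lambda_\pm\ge1/(2T)$.

\begin{lem}\label{lem:zero}
If $|X(y)|\le\eta$, then $y$ is slow or lies at distance $O(T^2\eta)$ from a
$T$-saddle.
\end{lem}

\begin{proof}
Let $A=X'(y)$ in the chart at $y$. Suppose first that $A$ has an eigenvalue greater
than $1/T$ and an eigenvalue less than $-1/T$. Then $\|A^{-1}\|=O(T^2)$. Since
$T^4\eta\to0$, the contraction principle gives a zero of $X$ at distance
$O(T^2\eta)$ from $y$. Its eigenvalues differ from those of $A$ by
$O(T\sqrt\eta)=o(1/T)$, so it is a $T$-saddle.

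Otherwise, the real parts of the eigenvalues of $A$ are all $\le2/T$ or all
$\ge-2/T$. Both statements hold in the conservative case, because then
$\tr A=O(\eta)$. By symmetry we consider only the first. Putting $A$ in triangular
form by a unitary matrix, we get $\|e^{tA}\|=O(T)$ for $0\le t\le T$. The
displacement $\Delta(t)$ of $y$ in the chart satisfies
$\dot\Delta=A\Delta+O(\eta+|\Delta|^2)$. The continuity argument used above gives
$\Delta=O(T^2\eta)$ on $[0,T]$. Thus $|X(\phi^ty)|=O(T^2\eta)=O(s^{-q})$. Since
$|X^ku|\le C|X|$ for $1\le k\le q$, the point $y$ is forward slow.
\end{proof}

\subsection{The neighborhood of a saddle}
Let $\zeta$ be a $T$-saddle and put $\lambda=\min(\lambda_+,\lambda_-)$. In the
chart at $\zeta$, choose unit eigenvectors $e_+,e_-$ with $e_+\cdot e_-\ge0$. Define
coordinates $(a,b)$ by $x-x(\zeta)=ae_++be_-$, and set $r=\sqrt{a^2+b^2}$. We have
\[
C|e_+-e_-|\ge|X'(\zeta)(e_+-e_-)|=|\lambda_+e_++\lambda_-e_-|\ge\frac1{2T}.
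\]
It follows that $|x-x(\zeta)|\le2r$ and $r\le CT|x-x(\zeta)|$. Consequently
\begin{equation}\label{eq:saddle}
Xa=\lambda_+a+O(Tr^2),\qquad Xb=-\lambda_-b+O(Tr^2),
\end{equation}
and the gradients of the remainders in the coordinates $(a,b)$ are $O(Tr)$. Set
\[
r_0=T^{-3},\qquad r_\zeta=\eta\,e^{-2\lambda T},\qquad U_\zeta=\{r\le r_0\}.
\]

\begin{lem}\label{lem:saddle}
\begin{enumerate}
\item The discs $U_\zeta$ are pairwise disjoint, and there are $O(T^\delta)$ of
them for every $\delta>0$.
\item The points of $U_\zeta$ with $r\le r_\zeta$ are slow.
\item There is a time form $\vt_\zeta$ on $U_\zeta\setminus\{\zeta\}$ such that, in
the coordinates $(a,b)$,
\[
|\vt_\zeta|\le\frac C{\lambda r},\qquad |d\vt_\zeta|\le\frac C{\lambda r^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\|X'(\zeta)^{-1}\|=O(T^2)$, we have $|X|\ge cT^{-2}|x-x(\zeta)|$ as long
as $|x-x(\zeta)|\le cT^{-2}$. So there is no other zero at distance $O(r_0)$ from
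$\zeta$, and the discs are disjoint.

The disc $U_\zeta$ contains a round disc of the chart, of radius $cT^{-4}$. On its
boundary, the map $(Xu_i,Xu_j)$ that represents $X$ has degree $-1$ and norm at
least $c'T^{-6}>\eta$. Its image therefore contains the disc of radius $\eta$ about
$0$, and
\[
\int_{U_\zeta}|L(Xu_i)\wedge L(Xu_j)|\ge\frac{\pi\eta^2}{2\eta^2}>1.
\]
Lemma~\ref{lem:mod}(1), summed over the pairs $(i,j)$, bounds the number of discs.

(2) By symmetry assume $\lambda=\lambda_+$. On $U_\zeta$, \eqref{eq:saddle} gives
$Xr\le\lambda r+CTr^2\le2\lambda r$. An orbit starting in $\{r\le r_\zeta\}$ thus
stays in $\{r\le\eta\}$ for $0\le t\le T$. There $|X|=O(\eta)$, so its initial
point is forward slow. In the conservative case $\lambda_+=\lambda_-$, and the
argument applies in both directions.

(3) Let $Q=a^2/(2\lambda_+)-b^2/(2\lambda_-)$. By \eqref{eq:saddle},
$XQ=r^2+O(T^2r^3)$, and the gradient of the remainder is $O(T^2r^2)$. On $U_\zeta$
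we therefore have $XQ\asymp r^2$, $|d(XQ)|\le Cr$ and $|dQ|\le r/\lambda$. Take
$\vt_\zeta=dQ/XQ$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:form}}
Fix $\delta=\ka/2$.

\step{1}{A time form on $\{\Lambda>1\}$.}
Set
\[
\vt_0=\frac s{\Lambda^2}\sum_{f\in\FF}\Lambda_f\,Lf.
\]
Since $Lf(Y)=\Lambda_f$, we have $\vt_0(X)=1$. Moreover
\[
d\Lambda_f=\frac{\br{Yf}}{\br f}\,L(Yf)-\Lambda_f\frac f{\br f}\,Lf,
\qquad \frac{\br{Yf}}{\br f}\le|\Lambda_f|+1\le2\Lambda.
\]
So each $d(\Lambda_f/\Lambda^2)$ is a combination, with bounded coefficients, of
the forms $Lg$ and $L(Yg)$ for $g\in\FF$. The forms $Lf$ are closed.
Lemma~\ref{lem:mod}(1) then gives, for every moderate $h$,
\begin{equation}\label{eq:mass0}
\int_{\Lambda>1}|d\vt_0|=O(sT^\delta),\qquad
\int_{\Lambda>1}|\vt_0\wedge Lh|=O(sT^\delta).
\end{equation}

\step{2}{Gluing.}
With unions taken over all $T$-saddles, let
\[
W=\Big(\{\Lambda>1\}\cup\bigcup_\zeta\{r<r_0/2\}\Big)
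\setminus\bigcup_\zeta\{r\le r_\zeta\}.
\]
Choose a smooth $\chi_0:\R\to[0,1]$, equal to $1$ on $(-\infty,1/4]$ and to $0$ on
$[1/2,\infty)$. On $W\cap U_\zeta$ set
\[
\vt=\chi\vt_\zeta+(1-\chi)\vt_0,\qquad \chi=\chi_0(r^2/r_0^2),
\]
and set $\vt=\vt_0$ on the rest of $W$. This is a time form on $W$, and (3) is
clear.

Let $y\notin W$. If $y$ lies in some $\{r\le r_\zeta\}$, it is slow by
Lemma~\ref{lem:saddle}(2). Otherwise $y$ is stationary and lies in no disc
$\{r<r_0/2\}$. If $|Y(y)|\ge\eta$, it is slow by Lemma~\ref{lem:stat}. If
$|Y(y)|<\eta$, it is slow by Lemma~\ref{lem:zero}, because a point at distance
$O(T^2\eta)$ from a $T$-saddle has $r=O(T^3\eta)<r_0/2$. This proves (1).

\step{3}{The mass.}
Let $f$ be a fixed smooth function. As $df=\br f\,Lf$ with $\br f$ bounded, the
terms $d\vt_0$ and $\vt_0\wedge df$ contribute $O(sT^\delta)$, by
\eqref{eq:mass0}. It remains to estimate, in each $U_\zeta$, the terms
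\[
d\vt_\zeta,\qquad d\chi\wedge\vt_\zeta,\qquad \vt_\zeta\wedge df,\qquad
d\chi\wedge\vt_0.
\]
The first three are bounded by $C\lambda^{-1}r^{-2}\,|da\wedge db|$. Their mass on
$\{r_\zeta<r\le r_0\}$ is at most
\[
\frac C\lambda\log\frac{r_0}{r_\zeta}\le\frac C\lambda(\lambda T+\log T)=O(T\log T).
\]
For the last term, note that $d\chi$ is a bounded multiple of $L(r^2)$, since
$\eta\le r_0^2$. In the chart, $r^2$ is a quadratic polynomial with coefficients
$O(T^2)$. After multiplication by a cut-off function of uniform size, it is
moderate, uniformly in $\zeta$. By \eqref{eq:mass0}, the last term has mass
$O(sT^\delta)$. There are $O(T^\delta)$ saddles, so the total mass is
$O(sT^{2\delta})=O(T^{1+2\ka})$. This proves (2). \qed

\section{The polynomial entropy of surface flows}

We now come to the main result.

\begin{thm}\label{thm:surface}
The flow $\phi$ of a $C^\infty$ vector field on a compact surface satisfies
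\[
\hp(\phi)\le2.
\]
\end{thm}

\subsection{Sketch of proof}
Move an orbit segment sideways, along the kernel of $\vt$. The delay that builds up
between the moving segment and the original one is an integral of $d\vt$ over the
strip that they bound. The segment can therefore change appreciably only if this
strip has a definite mass. Adding a small shift in time, we find in the $d_T$-ball
around its initial point a rectangle of definite mass, for a measure whose total
mass is $T\cdot T^{1+2\ka}$. Disjoint balls contain disjoint rectangles, and the
bound follows.

The form $\vt$ is missing at slow points. But an orbit can meet such points only
before it starts moving or after it has stopped, and we will discard these two
phases.

\subsection{Rectangles}\label{sec:rect}
Let $W$ and $\vt$ be given by Proposition~\ref{prop:form}. Let $\OO$ be a fixed
finite family of smooth functions that contains all the $u_i$ and $Xu_i$. Define a
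density on $S$ by
\[
\mu=|d\vt|+\sum_{f\in\OO}|\vt\wedge df|\ \text{ on }W,\qquad
\mu=0\ \text{ on }S\setminus W.
\]
We also regard $\mu$ as a measure. Its mass is $\mu(S)=O(T^{1+2\ka})$.

Let $c$ be an integral curve of the line field $\ker\vt$, parametrized by arc
length $\sigma$. Let $t_0\in[0,T]$ and $J=[-t_0,T-t_0]$. Set
\[
\Phi(\sigma,t)=\phi^tc(\sigma),\qquad \xi=\partial_\sigma\Phi,\qquad
m(\sigma)=\int_J\mu(X,\xi)\,dt.
\]
For each $T$, the function $m$ is bounded.

\begin{lem}\label{lem:var}
Fix $\sigma$. Let $I\subset J$ be a nontrivial interval that contains $0$, with
$\Phi(\sigma,I)\subset W$.
\begin{enumerate}
\item One has $1\le C(1+|I|^{-1})\,m(\sigma)$.
\item If $g$ is a smooth function with $|g|\le A$ and $|\vt\wedge dg|\le A\mu$ on
$W$, then
\[
\Big|\int_0^tdg(\xi)\,dt'\Big|\le3A\,m(\sigma)\qquad(t\in I).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $a=\vt(\xi)$, so that $\Phi^*\vt=a\,d\sigma+dt$. Then $\dot a=d\vt(X,\xi)$ and
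$a(0)=0$. Hence both $|a|$ and $\int_I|\dot a|$ are at most $m(\sigma)$. For any
function $f$,
\begin{equation}\label{eq:split}
df(\xi)=a\,Xf+(\vt\wedge df)(X,\xi).
\end{equation}
Taking $f=g$ and integrating by parts, we get
\[
\int_0^tdg(\xi)=a(t)\,g(\Phi(\sigma,t))-\int_0^t\dot a\,g
+\int_0^t(\vt\wedge dg)(X,\xi).
\]
This proves (2).

Now let $v=\xi-aX\in\R^n$. By \eqref{eq:split}, $v_i=(\vt\wedge du_i)(X,\xi)$.
Since $\dot\xi_i=d(Xu_i)(\xi)$, the same formula gives
\[
\dot v_i=(\vt\wedge d(Xu_i))(X,\xi)-\dot a\,Xu_i.
\]
So $\int_I|v|$ and $\int_I|\dot v|$ are $O(m(\sigma))$. As $|v(0)|=1$, (1) follows.
\end{proof}

\begin{Def}
Let $0<\theta\le1$. Suppose that $\int_0^{\sigma_1}m=\theta$ and that $\Phi$ is
injective on $[0,\sigma_1]\times[0,\theta]$. We then call the set
$\phi^{-t_0}\Phi([0,\sigma_1]\times[0,\theta])$ a \emph{$\theta$-rectangle}.
\end{Def}

\begin{lem}\label{lem:count}
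A family of pairwise disjoint $\theta$-rectangles has at most
$(T+1)\mu(S)/\theta^2$ elements.
\end{lem}

\begin{proof}
The measure $\bar\mu(R)=\int_{-1}^T\mu(\phi^tR)\,dt$ has mass $(T+1)\mu(S)$. If $R$
is a $\theta$-rectangle, the change of variables formula gives
\[
\bar\mu(R)=\int_0^\theta\int_0^{\sigma_1}\int_{-1}^T
\mu(X,\xi)(\sigma,t+t'-t_0)\,dt\,d\sigma\,dt'.
\]
For each $t'\in[0,\theta]$, the range of $t+t'-t_0$ contains $J$. Hence
$\bar\mu(R)\ge\theta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}
Fix $\ka\in(0,1)$, and take $q=1$ and $\OO=\{u_i,Xu_i\}$. Let $V=\max|X|$. Fix
$\eps>0$ so small that $S\cap B(y,3\eps)$ is a disc for every $y\in S$. Constants
may now depend on $\eps$.

Choose a smooth $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,4C_0^2]$ and to $1$ on
$[9C_0^2,\infty)$, and set
\[
g=\chi(s^2|X|^2)\,X:\ S\to\R^n.
\]
Then $|X|\ge2C_0/s$ on $\supp g$, and $|X-g|\le3C_0/s$ everywhere. For large $T$,
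\begin{equation}\label{eq:freeze}
T\max|X-g|\le\eps/8.
\end{equation}
Since $s|X|$ is bounded where $\chi'(s^2|X|^2)\ne0$, each $dg_i$ is a combination
of the $d(Xu_j)$ with bounded coefficients. So Lemma~\ref{lem:var}(2) applies to
the components of $g$, with $A=O(1)$.

Let $z$ be a point such that $\phi^{[0,T]}z$ has diameter at least $12\eps$. We
will find a $\theta$-rectangle within $d_T$-distance $2\eps$ of $z$, with $\theta$
independent of $z$ and $T$. By the intermediate value theorem we can choose
$y=\phi^{t_0}z$, and times $t_-<0<t_+$ in $J=[-t_0,T-t_0]$, such that
$|\phi^{t_\pm}y-y|\ge6\eps$. Consider the compact set
\[
\CC=\{y'\in S:\ |\phi^ty'-\phi^ty|\le\eps\ \text{ for all }t\in J\}.
\]

\step{1}{The moving part of the orbit of a point of $\CC$ lies in $W$.}
For $y'\in\CC$, let $I$ be the smallest interval that contains all the $t\in J$
with $\phi^ty'\in\supp g$. We have $|\phi^{t_\pm}y'-y'|\ge4\eps$. By
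\eqref{eq:freeze}, $I$ contains $0$ and $|I|\ge3\eps/V$. At both ends of $I$ the
speed is at least $2C_0/s$. So no point of $\phi^Iy'$ is forward or backward slow,
and Proposition~\ref{prop:form}(1) gives $\phi^Iy'\subset W$. In particular
$\CC\subset W$.

\step{2}{Construction of the rectangle.}
Let $c$ be the integral curve of $\ker\vt$ with $c(0)=y$. For $t\in J$ put
\[
\Gamma_\sigma(t)=c(\sigma)+\int_0^tg(\Phi(\sigma,t'))\,dt'.
\]
By \eqref{eq:freeze}, $|\Gamma_\sigma(t)-\Phi(\sigma,t)|\le\eps/8$. Suppose that
$c(\sigma)\in\CC$, and let $I$ be its interval from Step~1. The integrand $dg(\xi)$
vanishes on $J\setminus I$. So both parts of Lemma~\ref{lem:var} apply, and give
$1+\max_J|\partial_\sigma\Gamma_\sigma|\le C_1m(\sigma)$. As long as $c$ stays in
$\CC$, we therefore have
\begin{equation}\label{eq:lip}
\sigma+\max_J|\Gamma_\sigma-\Gamma_0|\le C_1\int_0^\sigma m.
\end{equation}
Let $\theta=\min\big(1,\eps/(4C_1),\eps/V\big)$. While $\int_0^\sigma m\le\theta$,
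\eqref{eq:lip} gives $|\Phi(\sigma,t)-\phi^ty|\le\eps/2$ on $J$, so $c(\sigma)$
remains in the interior of $\CC$. It also gives $\sigma\le C_1\theta$. Since $\CC$
is a compact subset of $W$, the curve continues inside $\CC$ up to a value
$\sigma_1$ with $\int_0^{\sigma_1}m=\theta$.

\step{3}{$\Phi$ is injective on $[0,\sigma_1]\times[0,\theta]$.}
The image lies in the disc $S\cap B(y,3\eps)$. Suppose that $\Phi$ is not
injective. Then $c$ closes up, or some orbit arc of duration at most $\theta$ joins
two points of the transversal $c([0,\sigma_1])$. In the second case we take a first
return to this transversal. In both cases the disc contains a Jordan curve that
meets $c([0,\sigma_1])$ and is a closed transversal, a closed orbit, or the union
of a transversal arc and an orbit arc. As in the Poincar\'e--Bendixson theorem, the
closed region that it bounds in the disc is forward or backward invariant. So some
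point of $\CC$ has a half-orbit contained in $B(y,3\eps)$. This is impossible,
since a point of $\CC$ is at distance at least $5\eps$ from $y$ at both times
$t_\pm$.

\medskip\noindent\textbf{Conclusion.}
We have obtained a $\theta$-rectangle. Since $c([0,\sigma_1])\subset\CC$ and
$V\theta\le\eps$, it lies within $d_T$-distance $2\eps$ of $z$.

Now let $E$ be $30\eps$-separated for $d_T$. The points of $E$ whose orbit segment
has diameter less than $12\eps$ are $6\eps$-separated in $S$, so there are $O(1)$
of them. The other points carry pairwise disjoint $\theta$-rectangles. By
Lemma~\ref{lem:count},
\[
G_T(30\eps)=O(T^{2+2\ka}).
\]
As $\eps$ and $\ka$ are arbitrarily small, $\hp(\phi)\le2$. \qed

\subsection{Finite differentiability}
For a given $\ka$, the proof uses only finitely many derivatives of $X$. So the
supremum of $\hp$ over $C^r$ vector fields tends to $2$ as $r\to\infty$. We do not
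know its value for a given $r$, but it is never equal to $2$. The mechanism below,
independent oscillations of transit times, is that of \cite{HL}.

\begin{prop}\label{prop:finite}
For every integer $r\ge2$ there is a $C^r$ vector field on $\T^2=\R^2/\Z^2$ whose
flow has polynomial entropy at least $2+2/r$.
\end{prop}

\begin{proof}
Let $\psi\ge0$ be a smooth function on $\R/\Z$, supported in $\{|x|<1/8\}$ and equal
to $1$ near $0$. For nonnegative functions $e_1,e_2$, consider
\[
X=\big(\sin^2 2\pi x+e_1(y)\psi(x)+e_2(y)\psi(x-\tfrac12)\big)\,\partial_x.
\]
The passage from $x=-1/4$ to $x=1/4$ takes the time $P(e_1(y))$, and the passage
from $1/4$ to $3/4$ takes the time $P(e_2(y))$, where
\[
P(e)=\int_{-1/4}^{1/4}\frac{dx}{\sin^22\pi x+e\psi(x)},\qquad
P(e)\asymp e^{-1/2},\quad -P'(e)\asymp e^{-3/2}\quad(e\to0).
\]
For large $j$ put $T_j=2^j$ and $N_j=\lfloor T_j^{2/r}j^{-3}\rfloor$. Choose
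disjoint intervals $I_j\subset\R/\Z$ of lengths $\asymp j^{-2}$. Let $w\in[0,1]$ be
an affine coordinate on the middle third of $I_j$, and set there
\[
e_1=T_j^{-2}(2+\cos2\pi N_jw),\qquad e_2=T_j^{-2}(1+w).
\]
Cut these functions off inside $I_j$ by rescaled copies of one bump function. Their
$C^r$ norms on $I_j$ are $O(T_j^{-2}(N_jj^2)^r)=O(j^{-r})$. Extended by $0$ outside
the $I_j$, they are of class $C^r$.

On each of the $N_j$ intervals $k\le N_jw\le k+\frac12$, the time $P(e_1)$ sweeps a
range of length $\asymp T_j$. On two different such intervals, the values of
$P(e_2)$ differ by at least $cT_j/N_j$, which tends to infinity. We thus find
$cN_jT_j$ values of $y$ for which the pairs $(P(e_1),P(e_2))$ are $2$-separated in
the maximum norm.

For each such $y$, and each $t_0\in2\Z\cap[0,cT_j]$ with $c$ small, take the point
with $x\in(-1/4,1/4]$ that reaches $x=1/4$ at time $t_0$. Its lifted orbit crosses
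$1/4$, $3/4$ and $5/4$ at the times
\[
t_0,\qquad t_0+P(e_2),\qquad t_0+P(e_2)+P(e_1),
\]
which are all $O(T_j)$. These crossings occur at unit speed. So there is a fixed
$\eps>0$ such that two orbits that stay $\eps$-close have the same crossing times
up to $1$. Hence $G_{CT_j}(\eps)\ge cN_jT_j^2$, and the result follows.
\end{proof}

\section{The polynomial entropy of Hamiltonian systems}

The two results of this section carry the bound over to two degrees of freedom.

\begin{thm}\label{thm:skew}
Let $X$ be a smooth vector field on a compact surface $S$ that preserves a smooth
area form, and let $\omega:S\to\R^k$ be smooth. Then the flow on $S\times\T^k$
defined by
\[
\dot z=X(z),\qquad \dot\varphi=\omega(z)
\]
has polynomial entropy at most $2$.
\end{thm}

Recall that a smooth function is a \emph{Bott function} if its critical set is a
disjoint union of submanifolds of positive codimension, transversally to which its
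Hessian is nondegenerate.

\begin{thm}\label{thm:ham}
Let $H$ be a smooth Hamiltonian on a symplectic $4$-manifold, and let $F$ be a
smooth first integral. Let $\EE$ be a compact connected component of a regular
level of $H$. Assume one of the following:
\begin{enumerate}
\item[(a)] the Hamiltonian flow of $F$ is a locally free circle action on $\EE$;
\item[(b)] $f=F|_\EE$ is a Bott function.
\end{enumerate}
Then the flow of $H$ on $\EE$ has polynomial entropy at most $2$.
\end{thm}

Case (a) includes the geodesic flow of every smooth closed surface of revolution,
whatever its profile. In case (b), the critical circles may be degenerate periodic
orbits of $H$.

\subsection{Proof of Theorem~\ref{thm:skew}}
If $S$ has a boundary, the closed form $\iota_X\Omega$ vanishes on it, and so is
exact on a collar. We embed $S$ in a closed surface and extend $\Omega$ and
$\omega$. We also extend a primitive of $\iota_X\Omega$, making it constant a
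little beyond the boundary. So we may assume that $S$ is closed and that $X$ is
conservative.

Fix $\ka\in(0,1)$ and $q\ge2/\ka$. Let $\OO$ consist of the $u_i$, the $Xu_i$ and
the components of $\omega$. Put $g=(X,\omega):S\to\R^{n+k}$, and
\[
B_z(t)=\int_0^tg(\phi^{t'}z)\,dt',\qquad
\rho(z,z')=|z-z'|+\max_{0\le t\le T}|B_z(t)-B_{z'}(t)|.
\]
On $[0,T]$, the orbits of $(z,\varphi)$ and $(z',\varphi')$ stay within
$2\rho(z,z')+d(\varphi,\varphi')$ of each other. It is therefore enough to show,
for small $\eps$, that a set $E\subset S$ which is $6\eps$-separated for $\rho$ has
$O(T^{2+2\ka})$ points.

Let $\Sigma$ be the set of forward slow points. A point outside $W$ is slow in both
directions. Hence
\begin{equation}\label{eq:inW}
z\notin\Sigma\ \Longrightarrow\ \phi^{[0,T]}z\subset W.
\end{equation}

\step{1}{Points near $\Sigma$.}
If $z\in\Sigma$, the chain rule gives $X^jg(\phi^tz)=O(s^{-j})$ for $1\le j\le q$
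and $0\le t\le T$. By Taylor's formula, and since $(T/s)^q\le T^{-2}$,
\[
g(\phi^tz)=\sum_{j<q}Y^jg(z)\frac{(t/s)^j}{j!}+O(T^{-2}).
\]
The map $\Psi=(Y^jg)_{0\le j<q}$ is moderate and is $O(1)$ on $\Sigma$. For
$z,z'\in\Sigma$ we get
\[
\rho(z,z')\le|z-z'|+CT\,|\Psi(z)-\Psi(z')|+O(T^{-1}).
\]
By Lemma~\ref{lem:mod}(2), $\Sigma$ can be covered by $O(T^{2+\ka})$ sets of
$\rho$-diameter at most $\eps$. So $E$ has $O(T^{2+\ka})$ points within
$\rho$-distance $2\eps$ of $\Sigma$.

\step{2}{The other points.}
Let $z$ be at $\rho$-distance more than $2\eps$ from $\Sigma$. Let $\CC$ be the
closed $\rho$-ball of radius $\eps$ about $z$, and let $c$ be the integral curve of
$\ker\vt$ with $c(0)=z$. We use Section~\ref{sec:rect} with $t_0=0$. By
\eqref{eq:inW}, $\CC\subset W$, and Lemma~\ref{lem:var} applies with $I=J=[0,T]$ as
long as $c$ stays in $\CC$. It gives
\[
\sigma+\rho(c(\sigma),z)\le C_1\int_0^\sigma m.
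\]
Fix $\theta\le\min\big(1,\eps/(2C_1),\eps/(3\max|g|)\big)$, independent of $z$ and
$T$. As before, $c$ continues inside $\CC$ up to a value $\sigma_1$ with
$\int_0^{\sigma_1}m=\theta$. The set $R=\Phi([0,\sigma_1]\times[0,\theta])$ lies
within $\rho$-distance $2\eps$ of $z$.

In particular $R$ lies in a disc, on which $\iota_X\Omega=dh$ for some function
$h$. This function is constant along orbits and strictly monotone along $c$. So
$\Phi$ can fail to be injective on $[0,\sigma_1]\times[0,\theta]$ only if there is
a nonconstant closed orbit of period at most $\theta$. But the derivative of
$t\mapsto X(\phi^ty)$ is $O(|X(\phi^ty)|)$. If $\theta$ is small enough, then
$|X(\phi^ty)-X(y)|\le\frac12|X(y)|$ for $0\le t\le\theta$, which excludes such an
orbit. Thus $R$ is a $\theta$-rectangle.

The rectangles attached to distinct points of $E$ are disjoint. By
Lemma~\ref{lem:count} there are $O(T^{2+2\ka})$ of them. \qed

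\subsection{Circle symmetries}

\begin{lem}\label{lem:seifert}
Let $U$ be a compact connected $3$-manifold with nonempty boundary. Let $\phi$ be a
smooth flow on $U$ that preserves a volume form and commutes with a smooth locally
free circle action. Then $\hp(\phi)\le2$.
\end{lem}

\begin{proof}
We may assume that the action is effective and, after averaging, that it preserves
the volume form. The orbit space is a compact oriented $2$-orbifold with nonempty
boundary, so it is finitely covered by a surface $S$. The pull-back of $U$ is a
finite cover of $U$ and a principal circle bundle over $S$. It is trivial, since
$S$ has a boundary. On $S\times\T$ the lifted flow has the form $\dot z=X(z)$,
$\dot\varphi=\omega(z)$. It preserves a volume form $\Omega\wedge d\varphi$, so $X$
preserves $\Omega$. Theorem~\ref{thm:skew} applies, and $\phi$ is a factor of the
lifted flow.
\end{proof}

\begin{lem}\label{lem:bott}
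In case \textup{(b)} of Theorem~\ref{thm:ham}, let $N$ be a connected component of
a level of $f$. Then $N$ has a compact connected invariant neighborhood in $\EE$
which, possibly after a double cover, satisfies the hypotheses of
Lemma~\ref{lem:seifert}.
\end{lem}

\begin{proof}
Take the component containing $N$ of $\{|f-f(N)|\le\delta\}$, with $\delta$ small.
The Liouville volume is invariant, so only the circle action has to be found. The
components of the critical set are invariant under a flow without fixed points.
Hence they are circles, tori or Klein bottles.

\medskip\noindent$\bullet$ \textbf{Regular levels and critical circles.}
If $N$ is regular, use the Arnol'd--Liouville theorem. If the critical set in $N$
consists of circles, the Bott condition says that $N$ is a nondegenerate singular
leaf of codimension one of the map $(H,F)$. By Zung's theorem
\cite[Theorem~4.1]{Zun}, a neighborhood of such a leaf, hyperbolic or elliptic,
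carries a locally free Hamiltonian circle action that preserves $(H,F)$. This
action commutes with the flow of $H$.

\medskip\noindent$\bullet$ \textbf{Critical surfaces.}
Otherwise $N$ is itself a critical surface. After a double cover, we may assume
that it is a two-sided torus. By the Morse--Bott lemma the neighborhood is a
product of $N$ with an interval, with a coordinate $x$ such that $f=f(N)\pm x^2$.
Let $X$ and $Z$ be the Hamiltonian vector fields of $H$ and $F$. They commute, and
they are tangent to the tori on which $x$ is constant.

Along $N$ we have $Z=aX$, for a smooth function $a$ with $Xa=0$. Extend $a$, and
write $Z=aX+xV$ with $V$ smooth and tangent to the tori. If $\varpi$ is the
symplectic form restricted to $\EE$, then $\iota_X\varpi=0$ and
$\iota_Z\varpi=\pm2x\,dx$. So $\iota_V\varpi=\pm2\,dx$, and $(X,V)$ is a frame on
each torus. Let $(\alpha_0,\beta_0)$ be the dual coframe. For $x\ne0$, the coframe
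dual to $(X,Z)$ is
\[
\alpha=\alpha_0-a\beta,\qquad \beta=\beta_0/x,
\]
and these two forms are closed on each torus. For a nonzero class
$e\in H_1(N;\Z)$, the vector field
\[
R=\Big(\int_e\alpha\Big)X+\Big(\int_e\beta\Big)Z\qquad(x\ne0)
\]
commutes with $X$. Its flow has period $1$, and its orbits are in the class $e$. We
claim that $R$ extends smoothly across $x=0$ for a suitable $e$.

By continuity $\beta_0$ is closed on $N$, and its kernel is spanned by $X$. So the
orbits of $X$ on $N$ are all dense or all closed. If they are dense, $a$ is
constant on $N$. Subtracting a constant multiple of $X$ from $Z$, we may take
$a=0$. Then $R=(\int_e\alpha_0)X+(\int_e\beta_0)V$ is smooth, for any $e$. If they
are closed, let $\gamma$ be one of them and let $e$ be its class. The restriction
of $\beta_0$ to $\gamma\times\{x\}$ vanishes at $x=0$. So the restrictions of
$\beta$ and $\alpha$ to these curves are smooth in $x$, and $R$ is again smooth.

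By continuity, the extended field commutes with $X$ and generates a circle action.
This action has no fixed point, since its orbits represent $e\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ham}}
In case (b), finitely many of the neighborhoods given by Lemma~\ref{lem:bott} cover
$\EE$. On each of them $\hp\le2$, by Lemma~\ref{lem:seifert} and the factor
property. The finite union property concludes.

In case (a), suppose first that $f$ is not constant, and cut $\EE$ along a nonempty
regular level of $f$. If instead $f$ is constant, the Hamiltonian vector fields of
$H$ and $F$ are parallel on $\EE$. We then cut $\EE$ along the boundary of an
invariant tubular neighborhood of one orbit of the circle action. Either way, $\EE$
is a finite union of compact connected pieces with nonempty boundary, each
invariant under both the flow and the action. Lemma~\ref{lem:seifert} applies to
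each piece. \qed

\end{document}
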